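# Short proofs of stability for generalized persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel attached persistence diagrams to constructible persistence modules valued in a symmetric monoidal or abelian category, and proved that they are stable under erosion. McCleary and Patel strengthened the abelian case to bottleneck stability. We prove both of Patel's stability theorems by one short argument, which removes the concreteness assumption from the original proof. We then prove the stronger bottleneck theorem, in every essentially small abelian category, by giving a formula for the matching. The formula is checked by two telescoping sums and four inclusions, with no box lemma, interpolation, compactness argument or decomposition theorem.

## 1. Definitions and statements

We follow Patel [P]. Let $\mathsf C$ be an essentially small symmetric monoidal category with unit $e$ and with images. The *image* of a morphism is the least subobject of its target through which it factors. Each object $X$ has a class $[X]$ in one of two groups.

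* **Type $\mathcal A$.** The group is the group completion of the monoid of isomorphism classes.
* **Type $\mathcal B$.** Here $\mathsf C$ is abelian, its monoidal product is $\oplus$, and we also impose $[X]=[Y]+[X/Y]$ for all subobjects $Y\subseteq X$.

In either group, $x\preceq y$ means that $y-x$ is the class of an object. This is a translation-invariant preorder. We never need it to be antisymmetric.

**Modules.** A *module* is a functor $F:(\mathbb R,\le)\to\mathsf C$ that is *$S$-constructible* for some finite set $S$. This means that $F$ is constant with value $e$ to the left of $S$, and that $F(s\to t)$ is invertible whenever $(s,t]\cap S=\emptyset$.

An *$\varepsilon$-interleaving* consists of natural maps $F(t)\to G(t+\varepsilon)$ and $G(t)\to F(t+\varepsilon)$ whose two composites are the structure maps of $F$ and $G$. The infimum of such $\varepsilon\ge 0$ is $d_I(F,G)$.

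**Diagrams.** An *interval* is a set $I=[p,q)$ with $-\infty<p<q\le\infty$. Put $I^\varepsilon=[p-\varepsilon,q+\varepsilon)$ and
$$dF(I)=[\operatorname{im}F(p\to t)]\qquad\text{for } t<q \text{ sufficiently close to } q.$$
For $q=\infty$ this means that $t$ is sufficiently large. The *diagram* $\widetilde F$, written $F_{\mathcal A}$ or $F_{\mathcal B}$ according to type, is the finitely supported function on intervals satisfying
$$\sum_{J\supseteq I}\widetilde F(J)=dF(I)\qquad\text{for all } I. \tag{1}$$
It is unique: evaluate (1) at a maximal interval where two solutions differ.

For an explicit formula, choose a *grid*: a finite set $T$ containing $S\cup\{\infty\}$ whose least element $t_0$ lies to the left of $S$. Write $x^-$ for the predecessor of $x$ in $T$. Put $r_F(s,t)=[\operatorname{im}F(s\to t)]$ and $r_F(s,\infty)=0$. Then
$$\widetilde F[a,b)=r_F(a,b^-)-r_F(a,b)-r_F(a^-,b^-)+r_F(a^-,b) \tag{2}$$
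for grid points $t_0<a<b$, and $\widetilde F$ vanishes elsewhere.

Indeed, the sum of (2) over $a\le p$ and $b\ge q$ telescopes to $dF[p,q)$, up to a term of the form $[\operatorname{im}(e\to F(t))]$. This term is zero in an abelian category. In general it is zero whenever the diagram is defined, by (1) with $p$ very negative. Taking $T=S\cup\{t_0,\infty\}$ shows that $\widetilde F$ is supported on intervals with endpoints in $S\cup\{\infty\}$.

**Erosion.** Put $\nabla^\varepsilon Y(I)=Y(I^\varepsilon)$. Write $Y_1\to Y_2$ if
$$\sum_{J\supseteq I}Y_1(J)\preceq\sum_{J\supseteq I}Y_2(J)\qquad\text{whenever } Y_1(I)\neq0.$$
The *erosion distance* $d_E(Y_1,Y_2)$ is the infimum of the $\varepsilon\ge0$ for which $\nabla^\varepsilon Y_1\to Y_2$ and $\nabla^\varepsilon Y_2\to Y_1$.

> **Theorem 1** (Patel [P, Theorems 8.1 and 8.2]). Let $\varepsilon=d_I(F,G)<\infty$.
>
> **(A) Semicontinuity.** If $F$ is $S$-constructible and distinct points of $S$ are more than $4\varepsilon$ apart, then $\nabla^\varepsilon F_{\mathcal A}\to G_{\mathcal A}$.
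>
> **(B) Continuity.** If $\mathsf C$ is abelian, then $\nabla^\varepsilon F_{\mathcal B}\to G_{\mathcal B}$ and $\nabla^\varepsilon G_{\mathcal B}\to F_{\mathcal B}$. Hence $d_E(F_{\mathcal B},G_{\mathcal B})\le d_I(F,G)$.

Part (B) has the following stronger form.

> **Theorem 2** (bottleneck stability; compare McCleary–Patel [MP]). Let $\mathsf C$ be abelian and let $F,G$ be $\varepsilon$-interleaved. There is a finitely supported function $\gamma\succeq0$ on pairs of intervals such that:
>
> 1. $\sum_J\gamma(I,J)\preceq F_{\mathcal B}(I)$, with equality if $I$ has length greater than $2\varepsilon$;
> 2. $\sum_I\gamma(I,J)\preceq G_{\mathcal B}(J)$, with equality if $J$ has length greater than $2\varepsilon$;
> 3. $\gamma(I,J)=0$ unless $I\subseteq J^\varepsilon$ and $J\subseteq I^\varepsilon$.

The mass left unmatched by $\gamma$ is nonnegative and lies on intervals of length at most $2\varepsilon$. Sending it to the nearest points of the diagonal completes $\gamma$ to a nonnegative matching of norm at most $\varepsilon$. Thus the bottleneck distance between $F_{\mathcal B}$ and $G_{\mathcal B}$ is at most $d_I(F,G)$.

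## 2. Previous proofs and what is new

**Semicontinuity.** The only earlier proof I know is Patel's. It is a diagram chase under the additional assumption that $\mathsf C$ embeds in the category of sets in a way that preserves images. Section 3 replaces the assumption and the chase by a short consequence of the definition of an image.

**Continuity in the erosion distance.** The simplest earlier proof I know is Puuska's [Pu]. Like Patel's, it rests on the inequality $[\operatorname{im}hgf]\preceq[\operatorname{im}g]$. The direct proof of (B) in Section 3 has the same core, and I claim no new idea for that step. Its savings are in bookkeeping: it shares its setup with (A), treats finite and infinite intervals together, and needs no comparison between two versions of the rank function. Section 5 shows that the remaining one-line inequality is equivalent to (B), so it cannot be removed.

**Continuity in the bottleneck distance.** This strengthening was left open in [P] and proved in [MP]. That is the only proof I know for diagrams valued in the Grothendieck group of an arbitrary abelian category. It has five steps:

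1. positivity of the diagram;
2. a box lemma;
3. a matching lemma for sufficiently close modules;
4. a path of modules from $F$ to $G$, built by Kan extension;
5. compactness and the triangle inequality along this path.

Bergomi and Vertechi [BV] also use the box-and-interpolation strategy for their rank-based diagrams.

**The main contribution of this note is to replace these five steps by the single formula (6).** Only the two given modules appear in the proof.

**Sources of the ideas.** Over a field there are several other proofs, including those of Bauer–Lesnick [BL], Bjerkevik [Bj], Gülen–McCleary [GM] and Moy [M]. Building a matching from one map of an interleaving is due to [BL]. González-Díaz, Soriano-Trigueros and Torras-Casas [GST] define a matching from the pivots of the matrix of a morphism, ordering source bars by birth and target bars by death. Moy proves stability using pivots of this kind.

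Formula (6) is a basis-free counterpart of these pivot matchings, and I do not claim it as a new matching over a field. Its advantage is that it can be verified without interval decompositions, which do not exist in general, even for finite abelian groups. The filtrations by images and kernels are in the tradition of Crawley-Boevey [CB] and Ghrist–Henselman-Petrusek [GH]. The quotient in (4) is the one in the Zassenhaus lemma.

No result from these papers is used below.

## 3. Proof of Theorem 1

**Lemma.** *In a category with images, if $m$ is a monomorphism and $p$ has a right inverse, then $\operatorname{im}(mhp)\cong\operatorname{im}h$.*

*Proof.* The maps $hp$ and $h$ factor through the same subobjects, so we may drop $p$. Let $i$ be the image of $h$. Since $mh$ factors through the monomorphism $mi$, its image has the form $miu$ with $u$ monic. Cancelling $m$ shows that $h$ factors through $iu$. By minimality of $i$, the map $u$ is invertible. ∎

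*Proof of Theorem 1.* The map $J\mapsto J^\varepsilon$ is a bijection from the intervals containing $I$ to those containing $I^\varepsilon$. So (1) gives $\sum_{J\supseteq I}\nabla^\varepsilon\widetilde F(J)=dF(I^\varepsilon)$. Writing $I^\varepsilon=[a,b)$, we must therefore show that
$$dF[a,b)\preceq dG[a+\varepsilon,b-\varepsilon)\qquad\text{whenever }\widetilde F[a,b)\ne0. \tag{3}$$

For fixed $a$ and $b$, a slight increase in $\varepsilon$ changes neither side and preserves the hypothesis of (A). So we may assume that an $\varepsilon$-interleaving exists. Take $t<b$ sufficiently close to $b$. The map $f=F(a\to t)$ factors as
$$F(a)\xrightarrow{\ \varphi\ }G(a+\varepsilon)\xrightarrow{\ g\ }G(t-\varepsilon)\xrightarrow{\ \psi\ }F(t),$$
and (3) says that $[\operatorname{im}f]\preceq[\operatorname{im}g]$.

**(B)** The object $\operatorname{im}f$ is a quotient of $\operatorname{im}(g\varphi)$, which is a subobject of $\operatorname{im}g$. This proves (3). Now exchange $F$ and $G$.

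**(A)** Here $a,b\in S\cup\{\infty\}$, so $b-a>4\varepsilon$. Hence $g$ factors in turn as
$$G(a+\varepsilon)\xrightarrow{\ \psi'\ }F(a+2\varepsilon)\xrightarrow{\ h\ }F(t-2\varepsilon)\xrightarrow{\ \varphi'\ }G(t-\varepsilon).$$
The structure maps $\psi'\varphi$ and $\psi\varphi'$ are invertible, because $(a,a+2\varepsilon]$ and $(t-2\varepsilon,t]$ miss $S$. So $\psi'$ has a right inverse and $\varphi'$ is monic. Applying the lemma to $g=\varphi'h\psi'$ and to $f=(\psi\varphi')h(\psi'\varphi)$ gives
$$\operatorname{im}g\cong\operatorname{im}h\cong\operatorname{im}f.$$
Thus (3) holds with equality. ∎

## 4. Proof of Theorem 2

For subobjects $X'\subseteq X$ and $Y'\subseteq Y$ of one object, the rule $[P+Q]=[P]+[Q]-[P\cap Q]$ gives
$$[X\cap Y]-[X'\cap Y]-[X\cap Y']+[X'\cap Y']=\left[\frac{X\cap Y}{(X'\cap Y)+(X\cap Y')}\right]\succeq0. \tag{4}$$
This class is zero if $X\cap Y$ lies in $X'$ or in $Y'$.

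### Setup

Replace $G$ by $t\mapsto G(t+\varepsilon)$, which translates its diagram by $-\varepsilon$, and put $\eta=2\varepsilon$. One interleaving map becomes a morphism $\varphi:F\to G$. For $I=[a,b)$ and $J=[c,d)$, property 3 now asks that $\gamma(I,J)=0$ unless
$$c\le a\le c+\eta\qquad\text{and}\qquad d\le b\le d+\eta .$$

Choose one grid for both modules and put $F(\infty)=G(\infty)=0$. For grid points with $x+\eta<y$ we have
$$\ker\varphi_x\subseteq\ker F(x\to y^-),\qquad \operatorname{im}G(x\to y^-)\subseteq\operatorname{im}\varphi_{y^-}. \tag{5}$$
Indeed, the interleaving identities give these inclusions with $u=\max(x+\eta,y^-)$ in place of $y^-$, and the structure maps from $y^-$ to $u<y$ are invertible. This is all we use about the interleaving.

### The matching

For grid points $t_0<a\le b$ with $a$ finite, and grid points $c<d$, define
$$U_{a,b}=\operatorname{im}F(a^-\to a)+\ker F(a\to b)\ \subseteq F(a),$$
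$$V_{c,d}=\operatorname{im}G(c\to d^-)\cap\ker G(d^-\to d)\ \subseteq G(d^-).$$
Restricting $F(a\to b)$ to $U_{a,b}$, and $G(d^-\to d)$ to $\operatorname{im}G(c\to d^-)$, gives
$$[U_{a,b}]=[F(a)]-r_F(a,b)+r_F(a^-,b),\qquad [V_{c,d}]=r_G(c,d^-)-r_G(c,d).$$

For grid intervals $I=[a,b)$ and $J=[c,d)$ with $a,c>t_0$, abbreviate
$$U=U_{a,b}\ \supseteq\ U'=U_{a,b^-},\qquad V=V_{c,d}\ \supseteq\ V'=V_{c^-,d}.$$
Then (2) reads
$$F_{\mathcal B}(I)=[U]-[U'],\qquad G_{\mathcal B}(J)=[V]-[V'].$$

If $a<d$, let $f=f_a=G(a\to d^-)\circ\varphi_a$ and set
$$\boxed{\ \gamma(I,J)=[fU\cap V]-[fU'\cap V]-[fU\cap V']+[fU'\cap V'].\ } \tag{6}$$
Set $\gamma=0$ on all other pairs. By (4), $\gamma\succeq0$. Off these grid intervals both diagrams vanish, so there is nothing to check there.

### Property 1

Fix $I$. For $X\subseteq F(a)$ and $t\ge a$, let $X_t$ be the image of $X$ in $G(t)$. As $c$ runs from $t_0$ to $d^-$, the subobject $V_{c,d}$ grows from $0$ to $\ker G(d^-\to d)$. Hence, for $d>a$,
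$$\sum_{t_0<c<d}\big([X_{d^-}\cap V_{c,d}]-[X_{d^-}\cap V_{c^-,d}]\big)=[X_{d^-}\cap\ker G(d^-\to d)]=[X_{d^-}]-[X_d].$$
Summing over $d>a$ gives $[X_a]=[X]-[X\cap K]$, where $K=\ker\varphi_a$. Apply this to $X=U$ and $X=U'$ and subtract:
$$F_{\mathcal B}(I)-\sum_J\gamma(I,J)=[U\cap K]-[U'\cap K]\succeq0 .$$
If $a+\eta<b$, then $K\subseteq U'$ by (5), so the right side is zero.

### Property 2

Fix $J$. As $b$ runs from $a$ to $\infty$, the subobject $f_aU_{a,b}$ grows from $\operatorname{im}f_{a^-}$ to $\operatorname{im}f_a$. For $t_0<a<d$, these chains join into a single chain from $0$ to $H=\operatorname{im}\varphi_{d^-}$. So the sum of (6) over $I$ telescopes to $[H\cap V]-[H\cap V']$. By (4), with $X=G(d^-)$ and $X'=H$,
$$G_{\mathcal B}(J)-\sum_I\gamma(I,J)=[V]-[H\cap V]-[V']+[H\cap V']\succeq0 .$$
If $c+\eta<d$, then $V\subseteq H$ by (5), so the right side is zero.

### Property 3

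Let $a<d$, and suppose that one of the four required inequalities fails. We show that $fU\cap V$ lies in $V'$ or in $fU'$. Then $\gamma(I,J)=0$ by (4).

* **$a<c$.** Then $fU\subseteq\operatorname{im}G(c^-\to d^-)$, so $fU\cap V\subseteq V'$.
* **$b<d$.** Then $f$ kills $\ker F(a\to b)$, so $fU=fU'$.
* **$c+\eta<a$.** By (5), $\operatorname{im}G(c\to a^-)\subseteq\operatorname{im}\varphi_{a^-}$. Mapping to $G(d^-)$ gives $V\subseteq\operatorname{im}f_{a^-}\subseteq fU'$.
* **$d+\eta<b$.** The subobject $f^{-1}V$ is killed by $G(d^-\to d)\circ f=\varphi_d\circ F(a\to d)$. By (5) it is killed by $F(a\to b^-)$. So $f^{-1}V\subseteq U'$, and $fU\cap V\subseteq f(f^{-1}V)\subseteq fU'$.

This proves Theorem 2. ∎

## 5. Two remarks

**Theorem 2 implies Theorem 1(B).** Suppose $F$ and $G$ are $\varepsilon$-interleaved, and let $L$ be an interval. Every $I\supseteq L^\varepsilon$ has length greater than $2\varepsilon$, and for such $I$ the condition $\gamma(I,J)\ne0$ forces $J\supseteq L$. Therefore
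$$dF(L^\varepsilon)=\sum_{I\supseteq L^\varepsilon}\ \sum_{J\supseteq L}\gamma(I,J)\ \preceq\ \sum_{J\supseteq L}G_{\mathcal B}(J)=dG(L),$$
which is (3).

**Theorem 1(B) is equivalent to the rank inequality.** Section 3 derives (B) from $[\operatorname{im}hgf]\preceq[\operatorname{im}g]$. Conversely, take any maps $W\xrightarrow{f}X\xrightarrow{g}Y\xrightarrow{h}Z$. Define two modules, with structure maps given by these maps and with value $0$ where not specified:

* $F$ equals $W,X,Y,Z$ on $[-1,0),[0,2),[2,4),[4,5)$ respectively;
* $G$ equals $X,Y$ on $[0,2),[2,4)$ respectively.

Composites in the chain $0\to W\to X\to Y\to Z\to0$ form a $1$-interleaving, and $F_{\mathcal B}[-1,5)=[\operatorname{im}hgf]$. If this class is zero, the rank inequality is trivial. Otherwise (B) gives $[\operatorname{im}hgf]\preceq dG[-1+\varepsilon,5-\varepsilon)$ for some $\varepsilon\le1$. The right side is $0$ or $[\operatorname{im}g]$, and in either case $[\operatorname{im}hgf]\preceq[\operatorname{im}g]$.

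## References

[BL] U. Bauer and M. Lesnick, *Induced matchings and the algebraic stability of persistence barcodes*, J. Comput. Geom. 6 (2015); arXiv:1311.3681.

[BV] M. G. Bergomi and P. Vertechi, *Rank-based persistence*, arXiv:1905.09151.

[Bj] H. B. Bjerkevik, *On the stability of interval decomposable persistence modules*, Discrete Comput. Geom. 66 (2021).

[CB] W. Crawley-Boevey, *Decomposition of pointwise finite-dimensional persistence modules*, J. Algebra Appl. 14 (2015).

[GH] R. Ghrist and G. Henselman-Petrusek, *Saecular persistence*, arXiv:2112.04927.

[GM] A. B. Gülen and A. McCleary, *Galois connections in persistent homology*, arXiv:2201.06650.

[GST] R. González-Díaz, M. Soriano-Trigueros and Á. Torras-Casas, *Additive partial matchings induced by persistence maps*, arXiv:2006.11100.

[M] M. Moy, *Matrix algebra for persistence modules yields a proof of the isometry theorem*, arXiv:2608.18517.

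[MP] A. McCleary and A. Patel, *Bottleneck stability for generalized persistence diagrams*, Proc. Amer. Math. Soc. 148 (2020), 3149–3161; arXiv:1806.00170.

[P] A. Patel, *Generalized persistence diagrams*, J. Appl. Comput. Topol. 1 (2018); arXiv:1601.03107.

[Pu] V. Puuska, *Erosion distance for generalized persistence modules*, Homology Homotopy Appl. 22 (2020); arXiv:1710.01577.
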